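# Hodge numbers and Brieskorn lattices of Frenkel–Gross connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hodge numbers of the middle cohomology of the Frenkel–Gross connection, for every simple group and every representation. They count the Jordan blocks of a principal nilpotent element modulo twice the Coxeter number. This covers all symmetric power moments of Kloosterman sums, in any number of variables. We also determine the Brieskorn lattice, and deduce that the irregular Hodge filtration is the one defined by the half-sum of the positive coroots.

**Résumé.** Nous calculons les nombres de Hodge de la cohomologie intermédiaire de la connexion de Frenkel–Gross, pour tout groupe simple et toute représentation. Nous déterminons aussi son réseau de Brieskorn et sa filtration de Hodge irrégulière.

## 1. Introduction

**1.a.** This article determines the Hodge numbers attached to the moments of the Kloosterman sheaves of Heinloth, Ngô and Yun [HNY]. Yun [Y] showed that these moments come from Galois representations of geometric origin. On the de Rham side, the sheaves become the connections of Frenkel and Gross [FG], by a theorem of Zhu [Z].

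The Hodge numbers were computed for $\mathrm{Sym}^k\mathrm{Kl}_2$ by Fresán, Sabbah and Yu [FSY], and this was the key to their proof of the functional equation. Qin [Q1] treated $\mathrm{Sym}^k\mathrm{Kl}_{n+1}$ when $\gcd(k,n+1)=1$ or $n=2$, and one further representation of $\mathrm{SL}_3$. He expected his method to extend when the monodromy at $0$ has Jordan blocks of distinct sizes. The formula below needs no hypothesis on the group or on the representation.

**1.b.** Let $G$ be a simple, simply connected complex group, with Coxeter number $h$. Let $\rho$ be the half-sum of the positive coroots, $N$ a sum of simple root vectors and $E$ a lowest root vector. Put $X=N+E$. A representation $V$ of $G$ defines a connection on $\mathbb G_m$,
$$\nabla_V=d+(N+zE)\frac{dz}{z}.\tag{1.1}$$
We denote by $\Gamma\subset G$ the differential Galois group.

An integer $w$ is *admissible* for $V$ if $\rho+w/2$ has integral eigenvalues on $V$. If $V$ is irreducible with highest weight $\lambda$, then $w=\langle\lambda,2\rho\rangle$ is admissible. We fix an admissible $w$, write $V=\bigoplus V_p$ for the eigenspace decomposition, and put
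$$s_V(y)=\sum_p\dim V_p\,y^p,\qquad \kappa_j=\dim\Big(\operatorname{Ker}X\cap\bigoplus_{p\equiv j\ (h)}V_p\Big),\qquad \delta=\kappa_{\lceil w/2\rceil}-\dim V^\Gamma.\tag{1.2}$$

**1.c.** The space $H^1_{\rm mid}(\mathbb G_m,\nabla_V)$ underlies a pure Hodge structure $\mathsf H_V$ of weight $w+1$ (see §2.b and the Appendix). For $G=\mathrm{SL}_{n+1}$, it is the Hodge realization of the motives of [FSY] and [Q2]. Let $J(d)$ be the number of Jordan blocks of $N$ on $V$ whose size is one of $d+2h,\ d+4h,\dots$

**Theorem 1.** *For $p+q=w+1$, we have*
$$h^{p,q}(\mathsf H_V)=\begin{cases}J(|p-q|)&\text{if }|p-q|\geq2,\\ J(|p-q|)-\delta&\text{if }|p-q|\leq1.\end{cases}$$

A block of lowest degree $j$ has size $w-2j+1$. An equivalent statement is therefore that, for $p\leq\lceil w/2\rceil$, the number $h^{p,w+1-p}$ is the coefficient of $y^p$ in
$$\frac{y^h(1-y)}{1-y^h}\,s_V(y)-\delta\,y^{\lceil w/2\rceil}.\tag{1.3}$$

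For example, take the representation of $E_8$ of dimension $3875$, with $w=92$. Then
$$(1-y)s_V=\frac{(1+y^7)(1+y^{10})(1-y^{25})(1-y^{30})(1-y^{31})}{(1-y^4)(1-y^6)},\qquad\delta=3.$$
So $\mathsf H_V$ has rank $28$, and its Hodge numbers for $p=30,\dots,46$ are
$$1,0,0,0,1,0,1,1,1,0,2,1,2,1,2,1,0.$$

**1.d.** Put $z=t^h$. The pull-back $[h]^*\nabla_V$ is the Fourier transform of a Hodge module $M_V$ on the affine line. The Hodge filtration of $M_V$ defines a Brieskorn lattice $\mathcal G_0\subset V[t,t^{-1}]$ (see §5), and hence an irregular Hodge filtration on each fibre of $\nabla_V$.

**Theorem 2.** *Up to multiplication by a power of $t$, we have $\mathcal G_0=\bigoplus_p t^{-p}V_p[t^{-1}]$. On every fibre of $\nabla_V$, the increasing irregular Hodge filtration is, up to a shift, $F_j=\bigoplus_{p\leq j}V_p$.*

Qin, Sevenheck and Spacek [QSS] computed the graded dimensions of this filtration. They left the filtration itself open, and noted that its description by $\rho$ would follow from a conjecture of theirs on twistor modules. For the standard representation of $\mathrm{SL}_{n+1}$, the lattice was known: see [DoS, Prop. 3.2], with all weights equal to $1$.

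**1.e.** Both theorems rest on the fact that the vanishing cycles of $M_V$ are of Tate type (Proposition 2.6). This is proved in §6 by convolution, with a separate argument for $F_4$, $E_7$ and $E_8$. The Hodge numbers then follow from a fixed point formula for the action of $\mu_h$ on $M_V$ (§3). In §4.b we make the result explicit for symmetric powers, and list all those whose Hodge numbers are at most $1$.

The use of the inverse Fourier transform comes from [FSY] and [QSS]. The remark that Jordan blocks of distinct sizes force the Tate property at infinity is from [QSS]. For Hodge data under convolution we follow [DeS] and [DR]. Fixed point formulas for Hodge modules are developed in general in [CMSS]; we prove the case that we need.

## 2. The Hodge modules $M_V$

### 2.a. The connection

By [FG, Cor. 9 and 10] (see also [QSS, §2.2]), the group $\Gamma$ is connected, and it is simple of one of the types
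$$A_{2m},\quad C_m,\quad B_m\ (m\geq4),\quad G_2,\quad F_4,\quad E_7,\quad E_8.$$
Moreover, (1.1) is induced by the Frenkel–Gross connection of $\Gamma$, with the same $N$, $E$, $\rho$ and $h$. We replace $G$ by the simply connected cover of $\Gamma$. The horizontal morphisms $[h]^*\nabla_U\to[h]^*\nabla_V$ are then exactly the morphisms of representations.

For $v\in V_p$, put $\omega_v=t^{-p}v$, and extend linearly. In $[h]^*\nabla_V$ we have
$$t\partial_t\,\omega_v=ht\,\omega_{Xv}-\omega_{(\rho+w/2)v}.\tag{2.1}$$
By Kostant [K], $X$ is regular semisimple, and $\exp(2\pi i\rho/h)$ acts on its centralizer $\mathfrak t_X$ as a Coxeter element. Such an element has no nonzero fixed vector, so the projection of $\rho$ to $\mathfrak t_X$ is zero. Consequently, a formal base change of the form $1+O(t^{-1})$ turns the matrix of (2.1) into
$$htX-w/2.\tag{2.2}$$

### 2.b. Models

Hodge modules are polarizable and have rational coefficients [Sa1], [Sa2]. Let $M$ be one on the line $\mathbb A^1$ with coordinate $x$, and let $\mathcal M$ be its $\mathcal D$-module. The Fourier transform $\widehat M$ is $\mathcal M\,dx$, with $t=\partial_x$ and $\partial_t=-x$. An element $\gamma\in\mu_h$ acts by $\gamma^*x=\zeta x$ and $\gamma^*t=\zeta^{-1}t$.

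A *model* of $(V,w)$ is a $\mu_h$-equivariant Hodge module $M$, pure of weight $w$, such that $\widehat M$ is equivariantly isomorphic to the intermediate extension of $[h]^*\nabla_V$ at $t=0$.

**Lemma 2.3.** *If $U$ is irreducible and $w$ is admissible, then $(U,w)$ has a model $M_U$, unique up to isomorphism. Any model of $(V,w)$ has the form $\bigoplus_UM_U\otimes H_U$, where the $H_U$ are pure Hodge structures of even weight with trivial $\mu_h$-action.*

*Proof.* We use the geometric description of [HNY] and [Z], in the form given in [QSS, §§2.3–2.4]. Let $\lambda$ be the highest weight of $U$. There is an open subset $Y$ of an affine Schubert variety, of dimension $\langle\lambda,2\rho\rangle$, with a $\mu_h$-action and a function $g$ such that $\gamma^*g=\zeta g$, having the following property. After Fourier transform and restriction to $t\neq0$, the morphism $g_!\mathrm{IC}_Y\to g_*\mathrm{IC}_Y$ is an isomorphism, and both sides give $[h]^*\nabla_U$.

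The image of this morphism in perverse degree $0$ is pure of weight $\dim Y$. Removing its constant summands and applying a Tate twist gives a model.

The module $M_U$ is absolutely simple. For any model $M$ of any representation, the multiplicity space $H_U$ of $M_U$ in $M$ is a pure Hodge structure. Its weight is even by admissibility, and $\mu_h$ acts trivially on it by §2.a. If $M$ is a second model of $(U,w)$, then $H_U$ has rank one and weight zero, so it is trivial. ∎

For arbitrary $V$, we define $M_V$ as the direct sum of the models of weight $w$ of its irreducible summands. With $i:\{0\}\hookrightarrow\mathbb A^1$, we put
$$\mathsf H_V=\big(\operatorname{gr}^W_{w-1}H^{-1}i^*M_V\big)^{\mu_h}(-1).$$

### 2.c. Local Hodge data

Let $M$ be a model of $(V,w)$. It is the direct sum of a module supported at $0$, which corresponds to $V^\Gamma$, and of the intermediate extension of $\mathcal V[1]$. Here $\mathcal V$ is a variation of weight $w-1$, with no constant summand, on the complement of a finite $\mu_h$-stable set $S\ni0$.

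The stationary phase formula (see [M]), applied to (2.2) and to (1.1), gives the following.

* The space $\phi_cM$ of vanishing cycles at $c$ has dimension $\dim\operatorname{Ker}(c+hX)$, and its monodromy is $(-1)^w\mathrm{Id}$.
* The monodromy of $\mathcal V$ at infinity is unipotent. The sizes of the Jordan blocks of its logarithm $\mathsf N_\infty$ are those of $N$, decreased by one.
* $H^0(\mathbb A^1,M)=\widehat M/t\widehat M=V/NV$, with trivial $\mu_h$-action.

In particular $\phi_cM$ is pure. If $w$ is even, it has weight $w$. If $w$ is odd, we identify it with the $(-1)$-eigenspace of the nearby cycles, of weight $w-1$.

Let $\psi_\infty$ be the fibre at infinity of the Deligne extension of $\mathcal V$ with nilpotent residue, with its limit mixed Hodge structure. Let $\overline M$ be the intermediate extension of $M$ to $\mathbb P^1$. We have equivariant exact sequences
$$\begin{gathered}0\to H^0(\mathbb P^1,\overline M)\to H^0(\mathbb A^1,M)\to(\operatorname{Coker}\mathsf N_\infty)(-1)\to0,\\ 0\to\operatorname{Ker}\mathsf N_\infty\to H^0_c(\mathbb A^1,M)\to H^0(\mathbb P^1,\overline M)\to0,\end{gathered}\tag{2.4}$$
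and the cohomology of $M$ vanishes in the other degrees.

By the first sequence, $\mu_h$ acts trivially on $\operatorname{Coker}\mathsf N_\infty$. It commutes with $\mathsf N_\infty$ and is finite, so it acts trivially on $\psi_\infty$. By the second sequence, it acts trivially on $H^0_c(\mathbb A^1,M)$. The same sequences show that the dimension of
$$P_\ell:=\operatorname{gr}^W_{w-\ell}H^0_c(\mathbb A^1,M)$$
is the number of Jordan blocks of $N$ of size $\ell+1$.

For a complex $H$ of mixed Hodge structures with an automorphism $\gamma$, we put
$$e(H,\gamma)=\sum_{i,p}(-1)^i\operatorname{tr}(\gamma\mid\operatorname{gr}^p_FH^i)\,y^p,\qquad e(H)=e(H,1).$$
Let $B=e(\psi_\infty)$, which is also the Hodge polynomial of a fibre of $\mathcal V$. We define
$$e_M=\sum_\ell e(P_\ell),\qquad s_M=e_M+yB,\qquad \mathrm{Sp}_M=y^{w/2-\lfloor w/2\rfloor}\sum_ce(\phi_cM).$$

A pure Hodge structure is *of Tate type* if it is purely of some type $(a,a)$. By Hodge symmetry, this holds as soon as it has a single Hodge type. We say that $M$ is *of Tate type* if all the $P_\ell$ and all the $\phi_cM$ are.

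**Lemma 2.5.** *The model $M$ is of Tate type if and only if $s_M=s_V$ and $\mathrm{Sp}_M=(\dim V)\,y^{w/2}$.*

*Proof.* The condition on $\mathrm{Sp}_M$ says that the $\phi_cM$ are of Tate type. By (2.4) and the Lefschetz decomposition of $\operatorname{gr}^W\psi_\infty$,
$$s_M=\sum_\ell e(P_\ell)(1+y+\dots+y^\ell).$$
This equals $s_V$ if the $P_\ell$ are of Tate type. In general, the second moment of $s_M$ about $w/2$ exceeds that of $s_V$ by
$$\sum_{\ell,p}(\ell+1)\Big(p-\frac{w-\ell}2\Big)^2\dim\operatorname{gr}^p_FP_\ell,$$
which gives the converse. ∎

**Proposition 2.6.** *For every $(V,w)$, the model $M_V$ is of Tate type.*

The equality $s_{M_V}=s_V$ is a form of the main theorem of [QSS]. The new part concerns the vanishing cycles. We postpone the proof to §6, which uses only §§2 and 3.

## 3. A fixed point formula

Let $M$ be any model. We define the action of $\mu_h$ on $\phi_0M$ as follows. If $w$ is even, the monodromy is trivial, and we take the natural action, for which $\mathrm{can}$ is equivariant. If $w$ is odd, we identify $\phi_0M$ with the part of residue $1/2$ in the fibre at $0$ of the Deligne extension of $\mathcal V$. For $\gamma^*x=\zeta x$, we put
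$$K(y,\gamma)=-e(i^*M,\gamma),\qquad L(y,\gamma)=\begin{cases}\zeta y\,e(\phi_0M,\gamma)&\text{if }w\text{ is even},\\ y\,e(\phi_0M,\gamma)&\text{if }w\text{ is odd}.\end{cases}$$

**Proposition 3.1.** *For every $\gamma\in\mu_h$, we have*
$$(1-\zeta y)\,(e_M+yK)=(1-y)\,(s_M-L).$$

Putting $y=\zeta^{-1}$, we obtain
$$L(\zeta^{-1},\gamma)=s_M(\zeta^{-1})\qquad(\zeta\neq1).\tag{3.2}$$

*Proof of Proposition 3.1.* If $M$ is supported at $0$, then $s_M=e_M=-K$ and $L=\zeta y\,e_M$, and the formula holds. By additivity, we may assume that $M$ is the intermediate extension of $\mathcal V[1]$.

Then $K$ is the equivariant Hodge polynomial of $\operatorname{Ker}\mathsf N_0$, where $\mathsf N_0$ is the logarithm of the monodromy on the unipotent nearby cycles $\psi_{0,1}$. If $w$ is even, $\psi_{0,1}/\operatorname{Ker}\mathsf N_0=\phi_0M$. If $w$ is odd, $\mathsf N_0=0$.

For $\zeta=1$, the formula reduces to $B=K+L/y$. This holds because the limit Hodge filtration at $0$ has the same graded dimensions as the generic one.

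Assume now that $\zeta\neq1$. Let $\mathcal V^{>0}$ be the extension of $\mathcal V$ to $\mathbb P^1$ with residues in $(0,1]$ at the points of $S\cup\{\infty\}$. The complex
$$\mathcal V^{>0}\longrightarrow\mathcal V^{>0}\otimes\Omega^1_{\mathbb P^1}\big(\log(S\cup\{\infty\})\big)\tag{3.3}$$
computes $H^*_c(\mathbb A^1\smallsetminus S,\mathcal V)$ with its Hodge filtration, and its Hodge spectral sequence degenerates at $E_1$ [Sa2].

We apply the holomorphic Lefschetz formula to the graded bundles of (3.3). The fixed points are $0$ and $\infty$. The form $dx/x$ is invariant, so at each of them the two terms of (3.3) contribute a factor $1-y$.

At $0$, the part of residue $1$ in the fibre of $\mathcal V^{>0}$ is $x\psi_{0,1}$. In both parities of $w$, the equivariant Hodge polynomial of the whole fibre is therefore $\zeta K+L/y$. At infinity the fibre is $x^{-1}\psi_\infty$, and its polynomial is $\zeta^{-1}B$ by §2.c. Hence
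$$e\big(R\Gamma_c(\mathbb A^1\smallsetminus S,\mathcal V),\gamma\big)=(1-y)\Big[\frac{\zeta K+L/y}{1-\zeta}+\frac{\zeta^{-1}B}{1-\zeta^{-1}}\Big]=\frac{(1-y)(\zeta K+L/y-B)}{1-\zeta}.$$

On the other hand, $\gamma$ acts trivially on $H^0_c(\mathbb A^1,M)$ and has no fixed point in $S\smallsetminus\{0\}$. By additivity of traces, the left-hand side equals $-e_M-K$. Multiplying by $(1-\zeta)y$ and substituting $yB=s_M-e_M$ gives the formula. ∎

## 4. The Hodge numbers

### 4.a. Proof of Theorem 1

Both sides are additive in $V$, and both vanish for the trivial representation. We may thus assume that $V$ is irreducible and nontrivial. Put $M=M_V$ and $m=\lfloor w/2\rfloor+1$.

Write $(1-y)s_V=\sum\sigma_jy^j$. For $j\leq w/2$, the number $\sigma_j$ counts the Jordan blocks of lowest degree $j$. If $w$ is odd, then $\sigma_{(w+1)/2}=0$. Proposition 2.6 gives
$$s_M=s_V,\qquad e_M=\sum_{j\leq w/2}\sigma_jy^j,\qquad L=Z(\gamma)\,y^m,$$
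for some function $Z$ on $\mu_h$. We claim that
$$Z(\gamma)=\sum_{j\bmod h}\kappa_j\,\zeta^{m-j}.\tag{4.1}$$
For $\zeta=1$, both sides equal $\dim\operatorname{Ker}X$. Now $X$ is semisimple and has degree $1$ modulo $h$. So $V=\operatorname{Ker}X\oplus XV$, and the $h$ graded pieces of $XV$ have the same dimension. For $\zeta\neq1$ this gives $s_V(\zeta^{-1})=\sum\kappa_j\zeta^{-j}$, and (4.1) follows from (3.2).

Divide the formula of Proposition 3.1 by $1-\zeta y$, and average over $\mu_h$. The average of $(1-\zeta y)^{-1}$ is $(1-y^h)^{-1}$, and that of $Z$ is $\kappa_m$. Therefore
$$e\big((H^{-1}i^*M)^{\mu_h}(-1)\big)=\frac{(1-y)s_V}{1-y^h}-e_M-\kappa_my^m+O(y^{m+1}).\tag{4.2}$$
In degrees at most $\lceil w/2\rceil$, the first two terms on the right add up to the first term of (1.3).

If $w$ is odd, then $H^{-1}i^*M$ is pure of weight $w-1$ and $m=\lceil w/2\rceil$. So (4.2) gives (1.3).

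If $w$ is even, then $\mathsf N_0^2=0$, because the monodromy of $\phi_0M$ is trivial. The only weight of $H^{-1}i^*M=\operatorname{Ker}\mathsf N_0$ other than $w-1$ is $w-2$, and
$$W_{w-2}=\operatorname{Im}\mathsf N_0\simeq(\phi_0M)(1)$$
equivariantly. This space is of Tate type, and $\gamma$ has trace $\zeta^{-1}Z(\gamma)$ on it. By (4.1), it contributes $\kappa_{w/2}\,y^{w/2}$ to the left-hand side of (4.2). Subtracting this term gives (1.3), since $m>w/2$.

The remaining Hodge numbers follow by Hodge symmetry. ∎

### 4.b. Symmetric powers

Take $G=\mathrm{SL}_{n+1}$, $V=\mathrm{Sym}^k\mathbb C^{n+1}$ with $k\geq1$, and $w=nk$. Then $h=n+1$ and $V^\Gamma=0$. Let $\zeta$ be a primitive $h$-th root of unity.

**Corollary 4.3.** *The Hodge numbers of the motive of $\mathrm{Sym}^k\mathrm{Kl}_{n+1}$ are given by (1.3), with*
$$s_V=\prod_{a=1}^k\frac{1-y^{n+a}}{1-y^a}.$$
*The integer $\delta$ is the number of orbits of $\mathbb Z/h$, acting by rotation on*
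$$\Big\{I\in\mathbb N^{\mathbb Z/h}\ \Big|\ \textstyle\sum_jI_j=k,\ \sum_jI_j\zeta^j=0\Big\},$$
*whose stabilizer has order dividing $\lceil nk/2\rceil$. All the Hodge numbers are at most $1$ exactly in the following cases:*

* *$n=1$ or $k\leq2$;*
* *$n=2$ and $k\leq9$;*
* *$k=3$, and $n+1\leq13$ or $n+1=15$;*
* *$k=4$ and $n+1\leq6$.*

*Proof.* The operator $X$ has an eigenbasis of $\mathbb C^{n+1}$ with eigenvalues proportional to the $\zeta^j$. The operator equal to $\zeta^p$ in degree $p$ permutes this basis cyclically. So $\operatorname{Ker}X\subset V$ is the permutation representation on the above set, which gives $\delta$.

Put $D=\lceil nk/2\rceil-h$. For $0\leq j\leq D$, the Hodge number at $p=h+j$ is $c_j=\sum_{a\geq0}\sigma_{j-ah}$, decreased by $\delta$ if $j=D$. We have
$$\sum_j\sigma_jy^j\equiv\prod_{a=2}^{\min(n,k)}(1-y^a)^{-1}\pmod{y^{\max(n,k)+1}}.$$
If $k\leq2$, then $D<0$. If $n=1$, there is a single Jordan block. The other cases are as follows.

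* For $n=2$, we have $D=k-3$, and $(c_j)$ begins with $1,0,1,1,1,1,2$. The value $D=6$ occurs for $k=9$, where $\delta=1$.
* For $k=3$ and $n\geq3$, we have $D=\lceil n/2\rceil-1$, and $(c_j)$ begins in the same way. The value $D=6$ occurs for $h=14$, where $\delta=0$, and for $h=15$, where $\delta=1$.
* For $k=4$ and $n\geq3$, we have $D=n-1$, and $(c_j)$ begins with $1,0,1,1,2$. The value $D=4$ occurs for $h=6$, where $\delta=2$.
* For $k\geq5$ and $n\geq3$, we have $c_4=2$. Here $D\geq5$, except for $(n,k)=(3,5)$, where $D=4$ and $\delta=0$. ∎

Five nonzero motives in this list are not treated in [FSY] or [Q2]:

| $(n+1,k)$ | weight | rank | $p\leq q$ with $h^{p,q}=1$ |
|---|---|---|---|
| $(6,3)$ | 16 | 3 | 6, 8 |
| $(9,3)$ | 25 | 4 | 9, 11 |
| $(12,3)$ | 34 | 9 | 12, 14, 15, 16, 17 |
| $(15,3)$ | 43 | 12 | 15, 17, 18, 19, 20, 21 |
| $(6,4)$ | 21 | 6 | 6, 8, 9 |

**Remark.** The $\ell$-adic realizations of these motives form pure compatible systems [Q2], with a $(-1)^{w+1}$-symmetric pairing to $\mathbb Q_\ell(-w-1)$ [Y, §1.3]. By Patrikis and Taylor [PT], a pure, regular, odd essentially self-dual weakly compatible system over $\mathbb Q$ is potentially automorphic. The table supplies the regularity. The argument of [FSY] and [Q2] therefore gives the meromorphic continuation of the partial $L$-function in these five cases as well.

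## 5. The Brieskorn lattice

Let $(\mathcal M,F_\bullet)$ be the filtered left $\mathcal D$-module underlying $M_V$. Put
$$\mathcal G=\mathcal M[\partial_x^{-1}]=V[t,t^{-1}],\qquad\mathcal G_0=\sum_pt^{-p}F_p\mathcal M,$$
where $F_p\mathcal M$ stands for its image in $\mathcal G$. Then $\mathcal G_0$ is a $\mathbb C[t^{-1}]$-lattice of $\mathcal G$, so it is determined by its completion at $t=\infty$.

The completion of $\mathcal G$ is the direct sum of the formal microlocalizations $R_c$ of $\mathcal M$. That of $\mathcal G_0$ is the direct sum of the lattices $\mathcal G_{0,c}\subset R_c$ generated over $\mathbb C[[t^{-1}]]$ by the germs at $c$ of the $t^{-p}F_p\mathcal M$ (see [Sb1, §V.3]).

*Proof of Theorem 2.* Let $U^\bullet$ be the decreasing Kashiwara–Malgrange filtration at $c$, with $(x-c)\partial_x-\beta$ nilpotent on $\operatorname{gr}^\beta_U$. Since $\phi_cM_V$ has a single eigenvalue, $U^{-1}/U^0=\phi_cM_V$.

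The image of $U^{-1}$ generates a lattice $\Lambda_c\subset R_c$, with $\Lambda_c/t^{-1}\Lambda_c=U^{-1}/U^0$. It is stable under $t\partial_t+ct=-\partial_x(x-c)$. This operator acts on the quotient by the scalar $\lfloor w/2\rfloor-w/2$.

By Proposition 2.6, the filtration induced by $F_\bullet$ on $U^{-1}/U^0$ jumps at a single index $q$, which does not depend on $c$. We claim that $\mathcal G_{0,c}=t^{-q}\Lambda_c$.

Near $c$, we have $F_p\mathcal M=\sum_{j\geq0}\partial_x^jF_{p-j}U^{-1}$ by [Sa1, §3.2]. So $\mathcal G_{0,c}$ is generated by the $t^{-p}F_pU^{-1}$. For $p\geq q$, these lie in $t^{-q}\Lambda_c$. For $p<q$, we have $F_pU^{-1}\subset U^0$, and hence
$$\partial_xF_pU^{-1}\subset F_{p+1}U^{-1}.$$
By induction, $t^{-p}F_pU^{-1}\subset t^{-q}F_qU^{-1}$. Finally, $F_qU^{-1}$ surjects onto $U^{-1}/U^0$, so it generates $\Lambda_c$ by Nakayama's lemma. This proves the claim.

Now consider $\mathcal G_0'=\bigoplus_pt^{-p}V_p[t^{-1}]$, the lattice generated by the $\omega_v$. By (2.2), its completion is a direct sum of lattices $\Lambda'_c\subset R_c$, stable under $t\partial_t+ct$, with scalar residue $-w/2$. A logarithmic lattice with scalar residue is determined by that scalar. Hence $\Lambda_c=t^{\lfloor w/2\rfloor}\Lambda_c'$ for every $c$, and
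$$\mathcal G_0=t^{\lfloor w/2\rfloor-q}\,\mathcal G'_0.$$

The fibre of $\nabla_V$ at $t_0^h$ is the de Rham cohomology of $M_V$ twisted by $e^{-t_0x}$. By [Sb2, Th. 3.43], its irregular Hodge filtration is induced by the Harder–Narasimhan filtration of the Brieskorn lattice. The Deligne lattice at $t=0$ is $V[t]$, so up to a shift the $j$-th step is the image at $t=t_0$ of $V[t]\cap t^j\mathcal G'_0$. This intersection is spanned by the $t^aV_p$ with $0\leq a\leq j-p$, and its image is $\bigoplus_{p\leq j}V_p$. ∎

## 6. Convolution and proof of Proposition 2.6

### 6.a. Multiplicativity

Let $M$ and $M'$ be models of $(V,w)$ and $(V',w')$, and let $\mathrm{sum}:\mathbb A^2\to\mathbb A^1$ be the addition. After Fourier transform and restriction to $t\neq0$, the morphism
$$\mathrm{sum}_!(M\boxtimes M')\longrightarrow\mathrm{sum}_*(M\boxtimes M')$$
is an isomorphism, and both sides give $[h]^*\nabla_{V\otimes V'}$. As in Lemma 2.3, the nonconstant part of its image is a model $M*M'$ of $(V\otimes V',w+w')$. All other constituents of $\mathrm{sum}_!(M\boxtimes M')$ are constant.

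We use M. Saito's Thom–Sebastiani theorem in the following form ([Sa3]; see [DeS, Th. 3.2.3] and [DR, §3]). There is a decomposition of Hodge structures according to supports,
$$\phi_c(M*M')=\bigoplus_{a+b=c}\Phi_{a,b},\tag{6.1}$$
where $\Phi_{a,b}$ is the space of vanishing cycles of $M\boxtimes M'$ along $\mathrm{sum}$ at $(a,b)$. Moreover,
$$e(\Phi_{a,b})=e(\phi_aM)\,e(\phi_bM'),$$
with an additional factor $y$ when $w$ and $w'$ are both odd. In particular, $\mathrm{Sp}_{M*M'}=\mathrm{Sp}_M\,\mathrm{Sp}_{M'}$.

**Lemma 6.2.** *We have $s_{M*M'}=s_M\,s_{M'}$.*

*Proof.* For a complex $C$ of mixed Hodge modules on $\mathbb A^1$, let $\varepsilon(C)=e(R\Gamma_c(\mathbb A^1,C))$, and let $b(C)$ be the Hodge polynomial of a general stalk. The invariant $s(C)=\varepsilon(C)-y\,b(C)$ is additive, vanishes on constant objects, and equals $s_M$ on a model $M$.

We show that $s(C'')=s(C)s(C')$ for $C''=\mathrm{sum}_!(C\boxtimes C')$, when the monodromies at infinity are unipotent. This is clear if one factor is punctual. By additivity, we may assume that $C$ and $C'$ are extensions by zero of variations $\mathcal V$ and $\mathcal V'$ on the complements of finite sets $S$ and $S'$.

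Extend $\mathcal V$ to $\mathbb P^1$ with residues in $(0,1]$ along $S$ and nilpotent residue at infinity. Let $d=\sum_p\deg(\operatorname{gr}^p_F)\,y^p$ for this extension. The Riemann–Roch theorem, applied to (3.3), gives
$$s(C)=(1-y)\,d-y\,|S|\,b.\tag{6.3}$$

For general $c$, the stalk of $C''$ at $c$ is the cohomology with compact support of $\mathcal V(x)\otimes\mathcal V'(c-x)$, and the sets $S$ and $c-S'$ are disjoint. The extension attached to this product is the tensor product of the two extensions, so its degree polynomial is $db'+bd'$. By (6.3), its invariant $s$ is $s(C)b'+b\,s(C')$. Therefore
$$b(C'')=\varepsilon b'+b\varepsilon'-ybb'.$$
The Künneth formula gives $\varepsilon(C'')=\varepsilon\varepsilon'$. Hence $s(C'')=(\varepsilon-yb)(\varepsilon'-yb')$. ∎

We deduce three rules.

**(a)** If $M$ and $M'$ are of Tate type, so is $M*M'$. This follows from Lemma 2.5 and the multiplicativity of $s$ and $\mathrm{Sp}$.

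**(b)** If $M*M$ is of Tate type, so is $M$. Indeed, $s_M$ and $\mathrm{Sp}_M$ have nonnegative coefficients, so they are determined by their squares.

**(c)** If $\bigoplus_U M_U\otimes H_U$ is of Tate type, so are $M_U$ and $H_U$ whenever $H_U\neq0$. Indeed, a nonzero tensor product has a single Hodge type only if both factors do.

Rules (a) and (c) show that, if $M_{V_0}$ is of Tate type, so is $M_U$ for every irreducible summand $U$ of a tensor power of $V_0$.

### 6.b. Classical groups and $G_2$

Let $V_0$ be the standard representation in types $A_{2m}$, $C_m$ and $B_m$, and the representation of dimension $7$ in type $G_2$. Then $N$ has a single Jordan block on $V_0$. So the semisimple operator $X$ has a cyclic vector, and its eigenvalues are simple.

All the $P_\ell$ and $\phi_cM_{V_0}$ thus have rank at most one. A rational Hodge structure of rank one is of Tate type, so $M_{V_0}$ is of Tate type.

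### 6.c. The groups $F_4$, $E_7$ and $E_8$

Let $V_0=\mathfrak g$ be the adjoint representation, with $w=2h-2$. Put $M=M_{\mathfrak g}$, and let $r$ be the rank. The Jordan blocks of $N$ have sizes $2m_i+1$, where the exponents $m_1,\dots,m_r$ are distinct and odd. The $P_\ell$ therefore have rank at most one, and $s_M=s_{\mathfrak g}$.

The nonzero eigenvalues of $X$ on $\mathfrak g$ are simple. Indeed, the roots of $\mathfrak t_X$ form $r$ orbits under the Coxeter element, which multiplies $\alpha(X)$ by a primitive $h$-th root of unity. The values of $|\alpha(X)|$ on these orbits are proportional to the coordinates of the Perron–Frobenius eigenvector of the Dynkin diagram [FLO]. These coordinates are pairwise distinct:

| type | coordinates, to three decimals |
|---|---|
| $F_4$ | 0.366, 0.518, 0.707, 1 |
| $E_7$ | 0.270, 0.347, 0.508, 0.532, 0.684, 0.778, 1 |
| $E_8$ | 0.209, 0.338, 0.416, 0.503, 0.618, 0.673, 0.813, 1 |

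So $\phi_cM$ is of Tate type for $c\neq0$. It remains to treat $\phi_0M$, which has dimension $r$.

The number $h$ is even. Let $\gamma\in\mu_h$ be the involution $x\mapsto-x$. For any model $M'$ of even weight, let $\tau$ be the involution of $\operatorname{gr}_F\phi_0M'$ equal to $(-1)^p\gamma$ on $\operatorname{gr}^p_F$. Formula (3.2), with $\zeta=-1$, reads
$$\operatorname{tr}\tau=s_{M'}(-1).\tag{6.4}$$

Since $h-1$ and all the $m_i$ are odd,
$$s_{\mathfrak g}(-1)=(-1)^{h-1}\sum_i(-1)^{m_i}=r.$$
Hence $\tau=1$ on $\operatorname{gr}_F\phi_0M$. It follows that $\tau=-1$ on $\operatorname{gr}_F\phi_0$ of the Tate twist $M(1-h)$.

In the three types under consideration, $\mathfrak g$ occurs exactly once in $\mathfrak g\otimes\mathfrak g$. By Lemma 2.3, $M(1-h)$ is an equivariant direct summand of $M*M$. By (6.1),
$$\phi_0(M*M)=\Phi_{0,0}\oplus\bigoplus_{a\neq0}\Phi_{a,-a}.$$
The involution $\gamma$ preserves $\Phi_{0,0}$ and exchanges $\Phi_{a,-a}$ with $\Phi_{-a,a}$. So $\tau$ has trace zero on the second summand. By (6.4) and Lemma 6.2, its trace on $\operatorname{gr}_F\Phi_{0,0}$ is $r^2$, which is the dimension of this space. Thus $\tau=1$ there.

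Consequently, $\operatorname{gr}_F\phi_0M(1-h)$ is contained in $\bigoplus_{a\neq0}\operatorname{gr}_F\Phi_{a,-a}$. By the Thom–Sebastiani theorem and the case $c\neq0$, this last space is concentrated in degree $w$. So $\phi_0M$ has a single Hodge type, and $M$ is of Tate type.

### 6.d. End of the proof

Every irreducible representation of a semisimple group occurs in a tensor power of any faithful representation. By §6.a, the proposition is now proved in types $A_{2m}$, $C_m$, $G_2$, $F_4$ and $E_8$. In types $B_m$ and $E_7$, it is proved for the representations of the adjoint group.

In these two cases, let $\Sigma$ be the spin representation or the representation of dimension $56$, respectively. It is faithful. Its square $\Sigma\otimes\Sigma$ is multiplicity free, and factors through the adjoint group. In the decomposition
$$M_\Sigma*M_\Sigma=\bigoplus_U M_U\otimes H_U,$$
the $M_U$ are therefore of Tate type and the $H_U$ have rank one. So $M_\Sigma*M_\Sigma$ is of Tate type, and by rule (b) so is $M_\Sigma$. Rules (a) and (c) then give all irreducible representations. ∎

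By rules (a) and (c), we also obtain
$$M_V*M_{V'}\simeq M_{V\otimes V'}.\tag{6.5}$$

## Appendix

We compare $\mathsf H_V$ with the objects used in the literature. We may assume that $V^\Gamma=0$, and we write $M=M_V$.

**Middle cohomology.** The space $H^1_{\rm mid}(\mathbb G_m,\nabla_V)$ is the $\mu_h$-invariant part of the kernel of the map from $H^1_{\rm dR}(\mathbb A^1_t,\widehat M)$ to the cohomology of the formal connection at $t=\infty$. Since $\partial_t=-x$ and $dx\,dt$ is invariant, this map is
$$\mathcal M/x\mathcal M\longrightarrow\bigoplus_cR_c/xR_c=R_0/xR_0.$$
The source is $\psi_{0,1}/\operatorname{Im}\mathsf N_0$. The target is the unipotent part of $\phi_0M$, and the map is induced by $\mathrm{can}$. Its kernel is
$$\operatorname{Ker}\mathsf N_0/\operatorname{Im}\mathsf N_0=\operatorname{gr}^W_{w-1}H^{-1}i^*M.$$
Hence $\mathsf H_V\otimes\mathbb C=H^1_{\rm mid}(\mathbb G_m,\nabla_V)$.

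**The motives for $\mathrm{SL}_{n+1}$.** Let $g=u_0+\dots+u_n$ on the torus $T=\{\prod u_i=1\}$, on which $\mu_h$ acts by homotheties. The nonconstant part of $g_!\mathbb Q_T[n]$ is the model of the standard representation.

Let $g_k$ be the sum of $k$ copies of $g$ on $T^k$, and let $\mathcal K=g_k^{-1}(0)$. Assume that $w=nk\geq2$, and put $\mathcal P={}^pH^0(g_{k!}\mathbb Q[w])$. The other perverse cohomology modules are constant, so $H^{w-1}_c(\mathcal K)=H^{-1}i^*\mathcal P$.

The module $\mathcal P$ has weights at most $w$. By (6.5), its nonconstant part is the model of $(\mathbb C^{n+1})^{\otimes k}$, so $W_{w-1}\mathcal P$ is constant. A constant summand of $\operatorname{gr}^W_w\mathcal P$ would give a class of weight $w+1$ in $H_c^{w+1}(T^k)$, which has weight $2$. There is thus no such summand, and
$$\operatorname{gr}^W_{w-1}H^{w-1}_c(\mathcal K)=\operatorname{gr}^W_{w-1}H^{-1}i^*M_{(\mathbb C^{n+1})^{\otimes k}}.$$
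The motives of [FSY] and [Q2] are obtained from the left-hand side by taking $\mu_h$-invariants, twisting by $\mathbb Q(-1)$, and applying a projector of the symmetric group. On the Fourier transform, this projector cuts out $\nabla_V$ for the chosen Schur functor $V$. It therefore cuts out $M_V$, and the resulting Hodge structure is $\mathsf H_V$.
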